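\documentclass[11pt,letterpaper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\T}{\mathbb T}
\newcommand{\cO}{\mathcal O}
\newcommand{\sfZ}{\mathsf Z}
\newcommand{\sfQ}{\mathsf Q}
\newcommand{\sfv}{\mathsf v}
\newcommand{\NP}{\mathrm{NP}}
\DeclareMathOperator{\Exp}{Exp}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Kos}{Kos}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\ct}{ct}

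\begin{document}
\title{A short proof of the magnificent formula}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Nekrasov and Piazzalunga predicted a closed formula for a weighted count of $r$-tuples of solid partitions. Kool and Rennemo proved it using sheaf counting on Calabi--Yau 4-folds.

We give a short proof, for all $r$, on Quot schemes of $\C^3$. The fourth coordinate becomes an endomorphism of the framing space. When it is nilpotent, localization gives the Nekrasov--Piazzalunga weights together with their signs. When it has finite order, localization gives MacMahon's function. These two computations determine the series.

The proof needs no virtual classes and no factorization. It does not assume Okounkov's 3-dimensional formula, which comes out as a special case.
\end{abstract}
\maketitle

\section{Introduction}

\subsection{Counting boxes}

Consider a finite subset of $\Z_{\ge0}^d$ that is closed under going down in the coordinatewise order. For $d=2,3,4$ it is called a Young diagram, a plane partition and a solid partition respectively, and its elements are called boxes. MacMahon \cite{Mac} counted plane partitions:
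\begin{equation}\label{eq:macmahon}
\mathsf M(q):=\sum_\lambda q^{|\lambda|}=\prod_{j\ge1}(1-q^j)^{-j}.
\end{equation}
No such formula is known for solid partitions. Nekrasov \cite{Nek} discovered that one reappears when solid partitions are counted with suitable weights. In this paper we deduce the weighted formula from \eqref{eq:macmahon}.

\subsection{Magnificent Four}

Take variables $t_1,\dots,t_4$, $w_1,\dots,w_r$ and $y_1,\dots,y_r$, with square roots, subject to $t_1^{1/2}t_2^{1/2}t_3^{1/2}t_4^{1/2}=1$. For a monomial $u$, put $[u]=u^{1/2}-u^{-1/2}$. For a Laurent polynomial $U=\sum_u c_uu$ with integer coefficients, put
\[
U^\vee=\sum_u c_uu^{-1},\qquad \rk U=\sum_u c_u,\qquad \ct U=c_1 .
\]
If the constant term $\ct U$ is zero, we define $[U]=\prod_{u\ne1}[u]^{c_u}$.

A solid partition $\pi$ has character $Z_\pi=\sum_{(i,j,k,l)\in\pi}t_1^it_2^jt_3^kt_4^l$. We write $\mu_\pi$ for the number of its boxes of the form $(i,i,i,l)$ with $l>i$. For an $r$-tuple $\vec\pi=(\pi_1,\dots,\pi_r)$, set $|\vec\pi|=\sum_\alpha|\pi_\alpha|$, $\mu_{\vec\pi}=\sum_\alpha\mu_{\pi_\alpha}$, $V=\sum_\alpha w_\alpha Z_{\pi_\alpha}$, and
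\begin{equation}\label{eq:vertex}
\sfv_{\vec\pi}=\sum_\alpha w_\alpha^{-1}V-\sum_\alpha y_\alpha w_\alpha V^\vee-(1-t_1^{-1})(1-t_2^{-1})(1-t_3^{-1})V^\vee V .
\end{equation}
This has constant term zero, as we will see in Proposition \ref{prop:solid}. The series of Nekrasov--Piazzalunga \cite{NP} is
\[
\sfZ_r^{\NP}=\sum_{\vec\pi}(-1)^{\mu_{\vec\pi}}[-\sfv_{\vec\pi}]\,((-1)^rq)^{|\vec\pi|}.
\]
They conjectured the following formula, first proved in \cite[Thm.~1.1]{KR}.

\begin{theorem}[Kool--Rennemo]\label{thm:main}
For every $r\ge1$, with $y=y_1\cdots y_r$, we have
\[
\sfZ_r^{\NP}=\Exp\Bigg(\frac{[t_1t_2][t_1t_3][t_2t_3][y]}{[t_1][t_2][t_3][t_4][y^{\frac12}q][y^{\frac12}q^{-1}]}\Bigg).
\]
\end{theorem}

Here the argument is expanded in positive powers of $q$, and $\Exp(f)=\exp\sum_{k\ge1}\frac1kf(t^k,y^k,q^k)$. We will prove the theorem in logarithmic form. Observe that
\[
\frac{[y]}{[y^{\frac12}q][y^{\frac12}q^{-1}]}=-\sum_{j\ge1}[y^j]q^j,
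\qquad
\frac{[t_1t_2][t_1t_3][t_2t_3]}{[t_1][t_2][t_3][t_4]}=\frac12\sum_{i=1}^4\frac{1+t_i}{1-t_i}.
\]
In the second identity, both sides expand to $\sum_i(t_i^{-1}-t_i)/\prod_i(1-t_i)$. Theorem \ref{thm:main} is therefore equivalent to
\begin{equation}\label{eq:goal}
\log\sfZ_r^{\NP}=\sum_{n\ge1}[y^n]B_nq^n,\qquad B_n:=-\sum_{k\mid n}\frac1{2k}\sum_{i=1}^4\frac{1+t_i^k}{1-t_i^k}.
\end{equation}

\begin{remark}
The proof in \cite{KR} identifies $\sfZ_r^{\NP}$ with a series of Oh--Thomas invariants of Quot schemes of $\C^4$. It then builds a factorizable sequence of sheaves from spin modules, and concludes with Okounkov's formula for $\C^3$ \cite[Thm.~3.3.6]{Oko}. Two further proofs for $r=1$ have appeared recently. Liu \cite{Liu} uses a degeneration formula for 4-folds, a quantum difference equation and an analysis of poles. Cao \cite{Cao} uses a PBW theorem for the cohomological Hall algebra of $\C^4$, together with Okounkov's formula.

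We use none of these results. In particular, we neither need nor reprove the interpretation of $\sfZ_r^{\NP}$ by Oh--Thomas invariants. Our inputs are \eqref{eq:macmahon}, Thomason's localization theorem and basic facts about Quot schemes.
\end{remark}

\subsection{Three dimensions}

At $y_1=\dots=y_r=t_4$, Theorem \ref{thm:main} becomes the Awata--Kanno formula \cite{AK} for Quot schemes of $\C^3$. That formula was proved by Fasola--Monavari--Ricolfi \cite{FMR} and by Arbesfeld--Kononov (see \cite[Sect.~1.3]{KR}), and its rank one case is Okounkov's formula.

We go in the opposite direction, from three dimensions to four. The starting point is the identity
\[
\C[x_1,x_2,x_3]\otimes\C[x_4]/(x_4^N)=\C[x_1,x_2,x_3,x_4]/(x_4^N).
\]
It shows that solid partitions of height at most $N$ are points of the rank $N$ Quot scheme of $\C^3$, at which the vector field induced by $x_4$ vanishes. This vector field lets us identify the rank $N$ series of $\C^3$ with $\sfZ_1^{\NP}$ at $y=t_4^N$. Since $N$ is arbitrary, no information about $y$ is lost. Replacing $x_4^N$ by $x_4^N-1$ evaluates the same series when $t_4$ is a root of unity, and this controls its poles.

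The closest precedent for the first step is the work of Kimura--Noshita \cite{KN1,KN2}. They obtain the weights of solid partitions, with the sign rule, by fusing infinitely many $qq$-characters attached to $\C^3$. Our use of the vector field is an elementary case of the cosection principle of Kiem--Li \cite{KL}. The treatment of the framing parameters follows \cite{FMR} and \cite[Sect.~5.3]{KR}. The final boundedness argument is the rigidity principle of Atiyah--Hirzebruch \cite{AH}, as used in \cite{Oko}.

\subsection{Outline}

Section \ref{sec:tools} contains a lemma on monomial ideals and a localization formula. In Section \ref{sec:global} we define a series $\sfQ_N$ from the rank $N$ Quot schemes of $\C^3$. In Section \ref{sec:local} we evaluate it in the two ways just described. In Section \ref{sec:limits} we deduce that $\log\sfZ_r^{\NP}=\sum_n[y^n]C_nq^n$ for some rational functions $C_n(t)$, and then show that $C_n=B_n$.

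\subsection{Conventions}

We put $R=\C[x_1,x_2,x_3]$, and $x_i$ has weight $t_i$. A representation is denoted by the same letter as its character. Superscripts $f$ and $m$ denote fixed and moving parts, and $\Lambda_{-1}E=\sum_p(-1)^p\Lambda^pE$. Since $[u^{-1}]=-[u]$, every Laurent polynomial $U$ with integer coefficients satisfies
\begin{equation}\label{eq:sign}
[U-U^\vee]=(-1)^{\rk U-\ct U}.
\end{equation}

\section{Tools}\label{sec:tools}

\subsection{Monomial ideals}

For $I=J$, the next lemma is contained in \cite[Lem.~4.1]{BF}.

\begin{lemma}\label{lem:hom}
Let $I,J\subset R$ be monomial ideals of finite colength, and let $\psi\colon I\to R/J$ be an $R$-linear map of multidegree $\mathbf k=(k,k,k)$. Suppose that either $k\ge0$ and $I\subset J$, or $k<0$ and $J\subset I$. Then $\psi=0$.
\end{lemma}

\begin{proof}
If $\psi(x^a)\neq0$, then $a+\mathbf k\in\Z^3_{\ge0}$ and $\psi(x^a)$ is a scalar multiple of $x^{a+\mathbf k}\notin J$. This is impossible in the first case, because there $x^{a+\mathbf k}\in I\subset J$.

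In the second case, suppose $\psi\neq0$. Among the finitely many $x^a\in I$ with $\psi(x^a)\ne0$, choose one with $a_1$ minimal and, subject to this, with $a_2$ maximal. We have $a_1\ge-k\ge1$, and $x^a/x_1\notin I$ by minimality. The monomial $x_2x^{a+\mathbf k}$ divides $x^a/x_1$, so it is not in $I$, and hence not in $J$. Thus $\psi(x_2x^a)=x_2\psi(x^a)\ne0$, which contradicts maximality.
\end{proof}

\subsection{Localization}

Let $H$ be a diagonalizable group, and let $g\in H$ generate a Zariski dense subgroup. For a quasi-projective $H$-scheme $Y$, let $K_0^H(Y)$ be the Grothendieck group of equivariant coherent sheaves. Let $K_0^H(Y)_g$ be obtained from it by inverting all virtual characters of $H$ that are non-zero at $g$. Thomason's theorem \cite[Thm.~2.1]{Tho} states that pushforward from the fixed locus is an isomorphism
\begin{equation}\label{eq:thomason}
i_*\colon K_0^H(Y^H)_g\xrightarrow{\ \sim\ }K_0^H(Y)_g .
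\end{equation}

Let $A$ be a smooth quasi-projective $H$-variety. Let $s$ be an invariant section of an equivariant vector bundle $E$ on $A$, with zero scheme $M$. The cohomology sheaves of the Koszul complex $(\Lambda^\bullet E,s\wedge)$ are $\cO_M$-modules, and we put
\[
\Kos(E,s)=\sum_p(-1)^p\,\mathcal H^p(\Lambda^\bullet E,s\wedge)\in K_0^H(M).
\]

\begin{proposition}\label{prop:loc}
Let $\xi$ be an invariant section of $E^\vee$ with $\langle\xi,s\rangle=0$, and let $\Sigma$ be the set of points of $M^H$ at which $\xi$ vanishes. Suppose that for each $P\in\Sigma$ the map $ds\colon(T_PA)^f\to E_P^f$ is an isomorphism, and let $b_P$ be its rank. Then $\Sigma$ is finite, and in $K_0^H(M)_g$ we have
\[
\Kos(E,s)=\sum_{P\in\Sigma}(-1)^{b_P}\frac{\Lambda_{-1}E_P^m}{\Lambda_{-1}((T_PA)^m)^\vee}\,\cO_P .
\]
\end{proposition}

\begin{proof}
The fixed locus $A^H$ is smooth, with normal bundle $\mathcal N=T_A^m$. Derived restriction from $A$ to $A^H$ defines a map $\rho\colon K_0^H(M)\to K_0^H(M^H)$. By the self-intersection formula, $\rho\, i_*$ is multiplication by $\Lambda_{-1}\mathcal N^\vee$. This operator is invertible after localization: on each component it is the sum of a nilpotent operator and the scalar $\prod(1-u^{-1})$, where $u$ runs over the weights of $\mathcal N$. So \eqref{eq:thomason} gives $c=i_*(\rho(c)/\Lambda_{-1}\mathcal N^\vee)$ for every class $c$.

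On $A^H$, the sections $s$ and $\xi$ take values in $E^f$ and its dual. Restricting the Koszul complex term by term, we find
\[
\rho(\Kos(E,s))=\Lambda_{-1}E^m\cdot\Kos(E^f,s).
\]
It remains to show that $\Kos(E^f,s)=\sum_{P\in\Sigma}(-1)^{b_P}\cO_P$.

By assumption, each $P\in\Sigma$ is a transverse isolated zero of $s$ on $A^H$. Hence $\Sigma$ is finite, and it is open and closed in $M^H$. Near $P$, the only cohomology of $(\Lambda^\bullet E^f,s\wedge)$ is $\cO_P$, in degree $b_P$ and with trivial $H$-action.

The complement $M^H\setminus\Sigma$ contributes zero. Indeed, contraction with $\xi$ anticommutes with $s\wedge$. It therefore makes the sheaves $\mathcal H^p(\Lambda^\bullet E^f,s\wedge)$ into a bounded equivariant complex. Near a point where $\xi\neq0$, choose a section $\theta$ of $E^f$ with $\langle\xi,\theta\rangle=1$. Then $\theta\wedge$ also anticommutes with $s\wedge$, and it induces a contracting homotopy of this complex. So the complex is exact on $M^H\setminus\Sigma$, and the alternating sum of its terms vanishes there.
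\end{proof}

\section{Global}\label{sec:global}

\subsection{Critical locus}

Fix $n\ge0$ and a vector space $W$ with basis $e_1,\dots,e_N$. Consider tuples $(X_1,X_2,X_3,\iota)$, where $X_i\in\End(\C^n)$ and $\iota\colon W\to\C^n$ is a linear map whose image generates $\C^n$ under the $X_i$. Their quotient by the free action of $\GL_n$ is the non-commutative Quot scheme $A$. It is a smooth quasi-projective variety of dimension $2n^2+Nn$.

The partial derivatives of $f=\tr(X_1X_2X_3-X_1X_3X_2)$ are the entries of the commutators of the $X_i$. So the critical scheme $M\subset A$ of $f$ is the Quot scheme of $R$-submodules $K\subset R\otimes W$ of codimension $n$; see \cite{BR}. We write $V=(R\otimes W)/K$. The radical of the Hessian of $f$ at $K$ is the Zariski tangent space $T_KM=\Hom_R(K,V)$.

The torus $\T=(\C^*)^3\times(\C^*)^N$, with coordinates $(t_1,t_2,t_3,z_1,\dots,z_N)$, acts on $R\otimes W$ by giving $x^ae_j$ the weight $t^az_j$. The induced action on $M$ extends to $A$ by $(X_i,\iota)\mapsto(t_i^{-1}X_i,\iota\circ z^{-1})$. If $K\in M$ is fixed by a subgroup of $\T$, then the quotient description of $A$ shows that the tangent space $T=T_KA$ has character
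\begin{equation}\label{eq:tangent}
T=W^\vee V+(t_1^{-1}+t_2^{-1}+t_3^{-1}-1)V^\vee V .
\end{equation}
The action multiplies the values of $f$ by $t_4=(t_1t_2t_3)^{-1}$. Hence $df$ is an invariant section of $E=t_4\,\Omega_A$, and the Hessian pairs the weight $u$ with the weight $t_4/u$. In particular:
\begin{equation}\label{eq:hess}
\parbox{0.82\textwidth}{if neither $u$ nor $t_4/u$ occurs in $\Hom_R(K,V)$, then the Hessian is a perfect pairing between the corresponding weight spaces of $T$.}
\end{equation}

\subsection{Definition of invariants}

The characteristic polynomials $p_1,p_2,p_3$ of $X_1,X_2,X_3$ define a map $M\to\C^{3n}$. This map is proper. Indeed, by Cayley--Hamilton, $M$ is closed in the Grassmann bundle of rank $n$ quotients of the vector bundle $R/(p_1(x_1),p_2(x_2),p_3(x_3))\otimes W$ on $\C^{3n}$.

The cohomology groups of a coherent sheaf $\mathcal F$ on $M$ are therefore finitely generated over the coordinate ring $S$ of $\C^{3n}$. The generators of $S$ have weights $t_i^k$ with $i\le3$ and $1\le k\le n$. If $\mathcal F$ is equivariant for a closed subgroup $H\subset\T$, we put
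\[
\chi(\mathcal F)=\frac{\sum_{j,l}(-1)^{j+l}\Tor^S_l(H^j(M,\mathcal F),\C)}{\prod_{i=1}^3\prod_{k=1}^n(1-t_i^k)} .
\]
This is a function on the part of $H$ where none of $t_1,t_2,t_3$ is a root of unity. It is additive in $\mathcal F$, linear over characters, and compatible with restriction to subgroups. It equals $1$ on the structure sheaf of a fixed point. For $H=\T$ it is the usual equivariant Euler characteristic.

\begin{definition}
Writing $E_n$ and $f_n$ for the bundle and function above, we put
\[
\sfQ_N(q)=\sum_{n\ge0}t_4^{-n^2}\,\chi(\Kos(E_n,df_n))\,q^n .
\]
\end{definition}

By construction,
\begin{equation}\label{eq:poles}
\parbox{0.82\textwidth}{each coefficient of $\sfQ_N$ is a Laurent polynomial in $t$ and $z$, divided by a product of factors $1-t_i^k$ with $i\in\{1,2,3\}$.}
\end{equation}

\subsection{The fourth coordinate}

Fix a point $g=(t,z)\in\T$ such that none of $t_1,t_2,t_3$ is a root of unity. Fix also an endomorphism $x_4$ of $W$ with $gx_4g^{-1}=t_4x_4$. This makes $R\otimes W$ a module over $\C[x_1,x_2,x_3,x_4]$. Put
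\[
\Sigma=\{K\in M: gK=K,\ x_4K\subset K\}.
\]

\begin{proposition}\label{prop:formula}
Suppose that, for all $K\in\Sigma$, neither $1$ nor $t_4$ is an eigenvalue of $g$ on $\Hom_R(K,V)$. Then $1$ and $t_4$ have the same multiplicity $b_K$ as eigenvalues of $g$ on $T_KA$. The value at $g$ of the coefficient of $q^n$ in $\sfQ_N$ is
\begin{equation}\label{eq:formula}
\sum_{K\in\Sigma}t_4^{-n^2}(-1)^{b_K}\frac{\prod_{u\ne t_4}(1-t_4/u)}{\prod_{u\ne1}(1-1/u)},
\end{equation}
where $u$ runs over the eigenvalues of $g$ on $T_KA$, with multiplicity.
\end{proposition}

\begin{proof}
Let $H$ be the Zariski closure of the group generated by $g$. The group $\GL(W)$ acts on $A$ through $\iota$, so $x_4$ induces a vector field $\xi$ on $A$. It has weight $t_4$ under $H$, so it is an invariant section of $E^\vee$. Since $f$ does not involve $\iota$, we have $\langle\xi,df\rangle=0$. Moreover, $\xi$ vanishes at $K\in M$ exactly when $x_4K\subset K$.

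The fixed part of $E_K$ is dual to the $t_4$-eigenspace of $T_KA$. So the hypothesis of Proposition \ref{prop:loc} is \eqref{eq:hess} with $u=1$. Apply $\chi$ to the conclusion of that proposition and evaluate at $g$.
\end{proof}

To determine $\Sigma$ we use the following lemma. By a monomial in $R\otimes W$ we mean an element $x^ae_j$. Put $\omega=x_1x_2x_3x_4$.

\begin{lemma}\label{lem:monomial}
Suppose that, of any two monomials with the same $g$-eigenvalue, one is obtained from the other by applying a power of $\omega$. Then every $K\in\Sigma$ is spanned by monomials.
\end{lemma}

\begin{proof}
The operator $x_1$ multiplies eigenvalues by $t_1$, which is not a root of unity. So $x_1$, and hence $\omega$, is nilpotent on $V$. The space $K$ is spanned by eigenvectors. Each of them has the form $p(\omega)v$, where $v$ is a monomial and $p$ is a polynomial with $p(0)\ne0$. Since $p(\omega)$ is invertible on $V$, we get $v\in K$. Hence all the terms $\omega^jv$ lie in $K$.
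\end{proof}

\section{Local}\label{sec:local}

\subsection{Solid partitions and the sign rule}

Choose $N_1,\dots,N_r\ge1$ and put $N=\sum_\alpha N_\alpha$. We take
\[
W=\bigoplus_{\alpha=1}^r\C[x_4]/(x_4^{N_\alpha}),
\]
and we give the basis vector $x_4^l$ of the $\alpha$th summand the weight $w_\alpha t_4^l$. This specializes the parameters $z_1,\dots,z_N$. Call $\vec\pi$ \emph{low} if every box $(i,j,k,l)$ of every $\pi_\alpha$ has $l<N_\alpha$.

\begin{proposition}\label{prop:solid}
With this specialization of $z$, we have
\begin{equation}\label{eq:sum}
\sfQ_N(q)=\sum_{\vec\pi\ \mathrm{low}}q^{|\vec\pi|}\,t_4^{\,b-|\vec\pi|^2}\prod_{u\ne1,t_4}\frac{u-t_4}{u-1}.
\end{equation}
Here $u$ runs over the weights of the representation $T$ given by \eqref{eq:tangent} with $V=\sum_\alpha w_\alpha Z_{\pi_\alpha}$, and $b=\ct T$.

Moreover, for every $\vec\pi$ we have $\ct\sfv_{\vec\pi}=0$, the weight $[-\sfv_{\vec\pi}]$ is a Laurent polynomial in the $y_\alpha^{1/2}$, and
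\begin{equation}\label{eq:compare}
\sfQ_N(t_4^{-N/2}q)=\sfZ_r^{\NP}\big|_{y_\alpha^{1/2}=t_4^{N_\alpha/2}} .
\end{equation}
\end{proposition}

\begin{proof}
We may take $t_1,t_2,t_3,w_1,\dots,w_r$ to be multiplicatively independent complex numbers, since such points are Zariski dense. Then Lemma \ref{lem:monomial} applies to
\[
R\otimes W=\bigoplus_\alpha\C[x_1,\dots,x_4]/(x_4^{N_\alpha}).
\]
So $\Sigma$ is the set of low $r$-tuples of size $n$. As an $R$-module, $K\in\Sigma$ is a sum $\bigoplus_{\alpha,l}I_{\alpha,l}\,x_4^l$ of monomial ideals with $I_{\alpha,0}\subset I_{\alpha,1}\subset\cdots$.

Let $j\in\{0,1\}$. An element of $\Hom_R(K,V)$ of weight $t_4^j$ is a sum of maps $I_{\alpha,l}\to R/I_{\alpha,l'}$ of multidegree $(k,k,k)$ with $k=l'-l-j$. If $k\ge0$ then $l\le l'$, and if $k<0$ then $l'\le l$. In both cases the map is zero by Lemma \ref{lem:hom}. So Proposition \ref{prop:formula} applies. The weights $1$ and $t_4$, together with the sign $(-1)^b$, contribute
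\[
(-1)^b\Big(\frac{1-t_4}{1-t_4^{-1}}\Big)^b=t_4^b
\]
to \eqref{eq:formula}. This proves \eqref{eq:sum}.

Each of the $2n^2+Nn-2b$ factors of the product in \eqref{eq:sum} equals $-t_4^{1/2}[t_4/u]/[u]$. The weights $1$ and $t_4$ cancel in $t_4T^\vee-T$. Hence the term of $\vec\pi$ in $\sfQ_N(t_4^{-N/2}q)$ is
\begin{equation}\label{eq:term}
(-1)^{Nn}\,[t_4T^\vee-T]\,q^n,\qquad n=|\vec\pi| .
\end{equation}
From \eqref{eq:tangent} we get
\[
T-t_4T^\vee=W^\vee V-t_4WV^\vee-(1-t_1^{-1})(1-t_2^{-1})(1-t_3^{-1})V^\vee V .
\]
Put $W'=\sum_\alpha w_\alpha(t_4+\dots+t_4^{N_\alpha-1})$. Then $W=W'+\sum_\alpha w_\alpha$ and $t_4W=W'+\sum_\alpha t_4^{N_\alpha}w_\alpha$. Comparing with \eqref{eq:vertex}, we find
\begin{equation}\label{eq:difference}
T-t_4T^\vee=\sfv_{\vec\pi}\big|_{y_\alpha=t_4^{N_\alpha}}+U-U^\vee,\qquad U=(W')^\vee V .
\end{equation}
We have $\rk U=(N-r)n$. The constant term of $U$ counts the boxes $(i,i,i,l)\in\pi_\alpha$ with $0<l-i<N_\alpha$. Since $\vec\pi$ is low, this number is $\mu_{\vec\pi}$. By \eqref{eq:sign}, the term \eqref{eq:term} thus equals
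\[
(-1)^{rn+\mu_{\vec\pi}}\big[-\sfv_{\vec\pi}|_{y_\alpha=t_4^{N_\alpha}}\big]\,q^n .
\]

Now let $\vec\pi$ be arbitrary, and write $\sfv_{\vec\pi}=\sfv^0-\sum_\alpha y_\alpha w_\alpha V^\vee$. The constant term of $t_4^{N_\alpha}w_\alpha V^\vee$ counts the boxes $(i,i,i,i+N_\alpha)\in\pi_\alpha$. It is zero for all $\alpha$ exactly when $\vec\pi$ is low. Applying \eqref{eq:difference} with all $N_\alpha$ large therefore shows that $\ct\sfv^0=0$. Hence
\[
[-\sfv_{\vec\pi}]=[-\sfv^0]\prod_\alpha\prod_{u}[y_\alpha w_\alpha/u],
\]
where $u$ runs over the weights of $V$. This is a Laurent polynomial in the $y_\alpha^{1/2}$. It vanishes at $y_\alpha^{1/2}=t_4^{N_\alpha/2}$ unless $\vec\pi$ is low, and \eqref{eq:compare} follows.
\end{proof}

\begin{remark}
The vector field is essential here. For generic $z$, the series $\sfQ_N$ is a sum over all $N$-tuples of plane partitions, and the non-nested tuples need not vanish one by one when $z$ is specialized. For example, take $N=2$, with the empty partition followed by the $2\times2\times2$ cube. Its term has a non-zero limit as $z_2/z_1\to t_4$. Proposition \ref{prop:loc} shows that all such terms cancel.
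\end{remark}

\subsection{Roots of unity}

The next evaluation was predicted in \cite{BBPT} and deduced from the Awata--Kanno formula in \cite[Sect.~8]{FMR}. We prove it directly.

\begin{proposition}\label{prop:root}
Let $\zeta$ be a primitive $m$th root of unity, where $m\ge1$. On the locus $t_4=\zeta$, $z=(1,\zeta,\dots,\zeta^{m-1})$, we have $\sfQ_m(q)=\mathsf M(q^m)$.
\end{proposition}

\begin{proof}
Take $W=\C[x_4]/(x_4^m-1)$, where $x_4^l$ has eigenvalue $\zeta^l$. By density, we may assume that $t_1,t_2$ are multiplicatively independent. Then $t_1^{a_1}t_2^{a_2}t_3^{a_3}$ is a root of unity only if $a_1=a_2=a_3$, so Lemma \ref{lem:monomial} applies. Since $x_4$ permutes the basis of $W$ cyclically, the points of $\Sigma$ are the modules $K=I\otimes W$. Here $I$ is the monomial ideal of a plane partition $\lambda$ with $n=m|\lambda|$.

By Lemma \ref{lem:hom}, no weight of $\Hom_R(I,R/I)$ is a power of $t_4$. Hence no eigenvalue of $g$ on $\Hom_R(K,V)=\Hom_R(I,R/I)\otimes\End W$ is a root of unity, and Proposition \ref{prop:formula} applies.

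Let $T_\lambda$ be the tangent space at $I$ to the non-commutative Quot scheme with $N=1$, as a representation of $(\C^*)^3$. By \eqref{eq:tangent}, we have $T_KA=W^\vee W\,T_\lambda$. The eigenvalues of $g$ on this space are permuted by multiplication by $t_4=\zeta$. So the fraction in \eqref{eq:formula} is $1$. Also $t_4^{-n^2}=1$, because $m$ divides $n$.

Finally, $b_K$ is $m$ times the number of weights of $T_\lambda$ that are powers of $t_4$. This number is even, because the weights $t_4^k$ and $t_4^{1-k}$ have the same multiplicity by \eqref{eq:hess}. So each $\lambda$ contributes exactly $q^{m|\lambda|}$.
\end{proof}

\section{Limits}\label{sec:limits}

\subsection{Framings and masses}

\begin{proposition}\label{prop:framing}
The series $\sfQ_N$ does not depend on $z$, and
\[
\sfQ_N(q)=\prod_{j=0}^{N-1}\sfQ_1(t_4^jq).
\]
\end{proposition}

\begin{proof}
Use \eqref{eq:sum} with $r=N$ and all $N_\alpha=1$, so that the $z_j=w_j$ are independent variables. Each factor $(u-t_4)/(u-1)$ tends to $1$ as $u\to\infty$ and to $t_4$ as $u\to0$. So each coefficient of $\sfQ_N$ has finite limits as $z_j\to0$ and $z_j\to\infty$. By \eqref{eq:poles} it is a Laurent polynomial in $z_j$, so it does not depend on $z_j$.

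For $N\geq2$, we compute $\sfQ_N$ by letting $z_N\to\infty$. Write $W=W_1+W_2$ with $W_2=z_N$, and correspondingly $V=V_1+V_2$, with ranks $n_1$ and $n_2$. The weights of $T$ that do not involve $z_N$ are those of the two tangent spaces belonging to $(W_1,V_1)$ and $(W_2,V_2)$. The weights that tend to $0$ are those of
\[
W_2^\vee V_1+(t_1^{-1}+t_2^{-1}+t_3^{-1}-1)V_2^\vee V_1,
\]
and there are $n_1+2n_1n_2$ of them. All other weights tend to $\infty$. Since
\[
t_4^{-(n_1+n_2)^2}\,t_4^{n_1+2n_1n_2}=t_4^{n_1}\,t_4^{-n_1^2}\,t_4^{-n_2^2},
\]
the limit is $\sfQ_{N-1}(t_4q)\,\sfQ_1(q)$. The claim follows by induction.
\end{proof}

Define $C_n\in\Q(t_1,t_2,t_3)$ by $\log\sfQ_1=\sum_{n\ge1}(t_4^n-1)C_nq^n$. Proposition \ref{prop:framing} then says that
\begin{equation}\label{eq:logQ}
\log\sfQ_N=\sum_{n\ge1}(t_4^{Nn}-1)C_nq^n .
\end{equation}

\begin{corollary}\label{cor:shape}
For every $r\ge1$, we have $\log\sfZ_r^{\NP}=\sum_{n\ge1}[y^n]C_nq^n$.
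\end{corollary}

\begin{proof}
On both sides, the coefficient of $q^n$ is a Laurent polynomial in the $y_\alpha^{1/2}$ over the field $\Q(t^{1/2},w^{1/2})$. By \eqref{eq:compare} and \eqref{eq:logQ}, the two polynomials agree at $y_\alpha^{1/2}=t_4^{N_\alpha/2}$ for all $N_1,\dots,N_r\ge1$. These points form a product of infinite sets, so the polynomials are equal.
\end{proof}

\begin{remark}
Okounkov's formula \cite[Thm.~3.3.6]{Oko} is \eqref{eq:goal} for $r=1$ and $y=t_4$, so it says precisely that $C_n=B_n$. A reader who is willing to quote it, as \cite{KR} does, can stop here and can also omit Proposition \ref{prop:root}. The rest of the paper proves $C_n=B_n$ without it.
\end{remark}

\subsection{Symmetry}

The following lemma is due to Monavari \cite{Mon}. We include a proof.

\begin{lemma}\label{lem:symmetry}
The series $\sfZ_1^{\NP}$ is symmetric in $t_1,t_2,t_3,t_4$.
\end{lemma}

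\begin{proof}
Symmetry in $t_1,t_2,t_3$ is clear from the definition. Let $\sfv'_\pi$ and $\mu'_\pi$ be defined like $\sfv_\pi$ and $\mu_\pi$, with the roles of the third and fourth coordinates exchanged. It suffices to show that $(-1)^{\mu_\pi}[-\sfv_\pi]=(-1)^{\mu'_\pi}[-\sfv'_\pi]$.

Put $P=(1-t_1^{-1})(1-t_2^{-1})$, so that $P^\vee=t_1t_2P$. Then
\[
\sfv'_\pi-\sfv_\pi=(t_4^{-1}-t_3^{-1})PZ_\pi^\vee Z_\pi=U-U^\vee,\qquad U=t_4^{-1}PZ_\pi^\vee Z_\pi .
\]
As $\rk U=0$, by \eqref{eq:sign} we must show that $\ct U\equiv\mu_\pi+\mu_\pi'\pmod2$.

Let $\nu\subset\lambda$ be Young diagrams, with characters $Z_\nu,Z_\lambda\in\Z[t_1,t_2]$, and let $e\ge0$. We claim that the coefficient of $(t_1t_2)^e$ in $PZ_\lambda^\vee Z_\nu$ is $1$ if $(e,e)\in\nu$ and $0$ otherwise. Indeed,
\[
1-P^\vee Z_\lambda=(1-t_1)(1-t_2)\sum_{a\in\Z^2_{\ge0}\setminus\lambda}t^a
\]
involves only exponents $a\in\Z^2_{\ge0}\setminus\lambda$, and for these $a+(e,e)\notin\nu$. So $(t_1t_2)^e$ has the same coefficient in $PZ_\lambda^\vee Z_\nu$ as in $Z_\nu$. Dualizing, we see that this is also the coefficient of $(t_1t_2)^{-e-1}$ in $PZ_\nu^\vee Z_\lambda$.

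Now slice $\pi$ into Young diagrams, writing $Z_\pi=\sum_{k,l}t_3^kt_4^lZ_{k,l}$. Then $\ct U$ is the sum, over $k$, $l$ and $j\in\Z$, of the coefficient of $(t_1t_2)^j$ in $PZ_{k,l}^\vee Z_{k+j,l+j+1}$. The two slices in each term are nested, so the claim applies. The terms with $j=e\ge0$ count the boxes $(e,e,c,d)\in\pi$ with $c\ge e$ and $d>e$. The terms with $j=-e-1<0$ count those with $c>e$ and $d\ge e$. Boxes with $c,d>e$ are counted twice, and the others number $\mu_\pi+\mu'_\pi$.
\end{proof}

\subsection{Rigidity}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By \eqref{eq:goal} and Corollary \ref{cor:shape}, we must show that $D_n=C_n-B_n$ is zero. This is a rational function on the torus $t_1t_2t_3t_4=1$. By Corollary \ref{cor:shape} and Lemma \ref{lem:symmetry}, it is symmetric in $t_1,\dots,t_4$.

\emph{Step 1: $D_n$ is a Laurent polynomial.} By \eqref{eq:poles} and the definitions of $B_n$ and $C_n$, its only possible poles are along the divisors $t_i=\zeta$, where $1\le i\le4$ and $\zeta$ is a root of unity. By symmetry it is enough to treat $i=4$.

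Let $m$ be the order of $\zeta$. By \eqref{eq:logQ}, the function $(t_4^{mn}-1)C_n$ is the coefficient of $q^n$ in $\log\sfQ_m$. By \eqref{eq:poles} it has no pole along $t_4=\zeta$. By Proposition \ref{prop:root} and \eqref{eq:macmahon}, its restriction to this divisor is the coefficient of $q^n$ in $\log\mathsf M(q^m)$, which is
\[
\sum_{k:\ m\mid k,\ k\mid n}\frac{mn}{k^2}.
\]
The function $(t_4^{mn}-1)B_n$ has the same restriction. Indeed, the only terms of $B_n$ with a pole along $t_4=\zeta$ are those with $i=4$ and $m\mid k$, and for these
\[
\lim_{t_4\to\zeta}\ -\frac{t_4^{mn}-1}{2k}\cdot\frac{1+t_4^k}{1-t_4^k}=\frac{mn}{k^2}.
\]
So $(t_4^{mn}-1)D_n$ vanishes along $t_4=\zeta$. Since $t_4^{mn}-1$ has only a simple zero there, $D_n$ has no pole.

\emph{Step 2: $D_n$ is constant.} Use $t_1,t_2,t_4$ as coordinates on the torus. By \eqref{eq:sum} with $N=1$, each coefficient of $\sfQ_1$ has finite limits as $t_1\to0$ and $t_1\to\infty$. The same is therefore true of $C_n$, and it is clearly true of $B_n$. So the Laurent polynomial $D_n$ does not involve $t_1$, and likewise it does not involve $t_2$. Thus $D_n$ is a function of $t_4$ alone. By symmetry it is also a function of $t_1$ alone, so it is constant.

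\emph{Step 3: the constant is zero.} Since $\rk\sfv_\pi=0$, the series $\sfZ_1^{\NP}$ is unchanged when $y$ and all the $t_i$ are inverted. The factor $[y^n]$ changes sign, so Corollary \ref{cor:shape} gives $C_n(t^{-1})=-C_n(t)$. We also have $B_n(t^{-1})=-B_n(t)$. Hence $D_n=0$.
\end{proof}

\end{document}
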